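# Spectral ζ-functions of Sturm–Liouville operators with rough coefficients: the exact half-plane of continuation and the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fucci, Gesztesy, Kirsten and Stanfill continued the spectral ζ-function of a regular Sturm–Liouville operator to $s=0$ and computed its determinant, assuming that $pr$ has two derivatives in the Liouville variable. Assuming only that $1/p,q,r$ are integrable, we determine exactly how far into $\operatorname{Re}s>0$ the ζ-function continues without new singularities. For bounded $\log(pr)$ with endpoint limits, we give a necessary and sufficient condition for the classical expansion at $s=0$. When $\log(pr)$ has one-sided limits everywhere, we find the correction to the classical determinant. It consists of a product over the jumps and a quadratic-variation factor. All self-adjoint boundary conditions are covered.

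## 1. Setting and known results

Let $\tau=r^{-1}\left[-\frac{d}{dx}p\frac{d}{dx}+q\right]$ on a finite interval $(a,b)$. Our standing assumption is

$$p,r>0\ \text{a.e.},\qquad q\ \text{real},\qquad 1/p,\ q,\ r\in L^1(a,b).\tag{H}$$

Put $y^{[1]}=py'$. Let $\theta,\phi$ solve $\tau y=zy$ with $\theta(a)=\phi^{[1]}(a)=1$ and $\theta^{[1]}(a)=\phi(a)=0$. Each self-adjoint realization $T$ of $\tau$ in $L^2(r\,dx)$ has a characteristic function

$$F(z)=\big(f_0\phi+f_1\theta+f_2\phi^{[1]}+f_3\theta^{[1]}\big)\big|_{x=b}+f_4 .$$

For separated conditions $y(a)\cos\alpha+y^{[1]}(a)\sin\alpha=0=y(b)\cos\beta-y^{[1]}(b)\sin\beta$,

$$(f_0,\dots,f_4)=(\cos\alpha\cos\beta,\,-\sin\alpha\cos\beta,\,-\cos\alpha\sin\beta,\,\sin\alpha\sin\beta,\,0).$$

For coupled conditions $(y,y^{[1]})^\top(b)=e^{i\varphi}R\,(y,y^{[1]})^\top(a)$ with $R\in SL(2,\mathbb R)$,

$$(f_0,\dots,f_4)=(R_{21},\,-R_{22},\,-R_{11},\,R_{12},\,2\cos\varphi).$$

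Define the Liouville variable $t$, the length $c$, and a function $w$ on $(0,c)$ by

$$t(x)=\int_a^x\sqrt{r/p},\qquad c=t(b),\qquad w(t(x))=\tfrac12\log\big(p(x)r(x)\big).$$

Pointwise conditions on $w$ are understood after modification on a null set.

We use the following standard facts [1, §2]. The operator $T$ is bounded below, its eigenvalues satisfy $\lambda_j\sim\pi^2j^2/c^2$, and $F$ is entire of order $1/2$ with these zeros, counted with multiplicity. Thus

$$F(z)=F_mz^m\prod_{\lambda_j\ne0}(1-z/\lambda_j),\qquad m=\dim\ker T,\quad F_m\neq0.$$

For $\operatorname{Re}s>1/2$ set

$$\zeta(s)=\sum_{\lambda_j\neq0}|\lambda_j|^{-s},\qquad \zeta^\circ(s)=\zeta(s)-\frac{c}{\pi(2s-1)}.$$

The ζ-function of [1] differs from ours by an entire function, which adds $i\pi$ to $\zeta'(0)$ for each negative eigenvalue.

Suppose that $w_0=w(0+)$ and $w_1=w(c-)$ exist and are finite. Let $f_*k^\ell$ be the leading term of the polynomial

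$$f_0+(f_1e^{w_0}+f_2e^{w_1})k+f_3e^{w_0+w_1}k^2,$$

and put

$$\zeta_0=\frac{\ell-1}{2}-m,\qquad D_0=2e^{(w_0+w_1)/2}\,|F_m/f_*|.$$

**Known results.** Under (H) alone, [1] gives an integral representation of $\zeta$ in $\operatorname{Re}s>1/2$ and computes $\zeta(1),\zeta(2),\dots$. Its continuation past $\operatorname{Re}s=1/2$, which builds on [2], requires $pr$ to be bounded away from zero and $pr$, $(pr)'/r$ to be absolutely continuous. These assumptions imply $w\in W^{2,1}$. The result [1, §3.3] is the *classical formula*

$$\zeta(s)=\zeta_0-s\log D_0+O(s^2),\qquad e^{-\zeta'(0)}=D_0.$$

For smooth coefficients, such formulas go back to Gelfand and Yaglom and to [3].

Fucci, Piorkowski and Stanfill extended the method to quasi-regular operators [4], general complex sequences [5], and operators with Schatten-class resolvents [6]. Fucci and Stanfill [7] treated finitely many point interactions, including an interface. In these works, continuation is obtained from an asymptotic expansion of the characteristic function. That expansion is assumed, or is derived for sufficiently smooth or explicitly solvable problems. I know of no earlier necessary and sufficient condition on $p$ and $r$ for continuation or for the classical formula.

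## 2. New results

For an interval $I\subset[0,c]$ let

$$\omega(I)=\Big(\int_Ie^{w}\int_Ie^{-w}\Big)^{1/2}=\min_{\nu\in\mathbb R}\int_I\cosh(w-\nu)\ \ge\ |I|.$$

In the original variable, $\omega=(\int r\int 1/p)^{1/2}$ and $|I|=\int\sqrt{r/p}$. Define

$$\Omega(\delta)=\sup\sum_i\big(\omega(I_i)-|I_i|\big),$$

where the supremum runs over finite families of non-overlapping intervals with $\omega(I_i)\le\delta$. Since $\omega$ is superadditive, $\Omega$ is bounded. Hence

$$\sigma_*:=\inf\Big\{\sigma>0:\int_0^1\Omega(\delta)\,\delta^{2\sigma-2}\,d\delta<\infty\Big\}\in[0,\tfrac12].$$

Also put

$$S(h)=\int_0^{c-h}|w(t+h)-w(t)|^2dt,\qquad Z(s)=\int_0^ch^{2s-2}S(h)\,dh .$$

For $0\le\sigma<1/2$, the number $2Z(\sigma)\in[0,\infty]$ is the squared Gagliardo seminorm of $w$ in the Sobolev space $H^{1/2-\sigma}(0,c)$.

**Theorem 1 (continuation).** *Assume only (H). For every self-adjoint realization, $\zeta^\circ$ continues holomorphically to $\operatorname{Re}s>\sigma_*$. If $\sigma_*>0$, then $s=\sigma_*$ is a singular point of $\zeta^\circ$. If $w$ is bounded, then*

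$$\sigma_*=\inf\{\sigma>0:Z(\sigma)<\infty\}=\tfrac12-\sup\{\gamma\in[0,\tfrac12):w\in H^\gamma(0,c)\}.$$

Now let $w$ have finite endpoint limits. Call $T$ **tame** if $\zeta^\circ$ continues holomorphically along $(0,\frac12]$ and, for some $D\in(0,\infty)$,

$$\zeta(s)=\zeta_0-s\log D+o(s)\qquad(s\downarrow0).$$

In this case write $\det T=D$. This is the usual ζ-determinant whenever $\zeta$ is also holomorphic at $0$. Corollary 4(v) shows why a one-sided derivative is needed in general. Put

$$Q=\lim_{s\downarrow0}2sZ(s)$$

when the limit exists. If the quadratic variation $\lim_{h\downarrow0}S(h)/h$ exists, it equals $Q$.

We call $w$ *regulated* if it has finite one-sided limits at every point of $[0,c]$. Its interior jumps $w(t_j+)-w(t_j-)$ are denoted by $\Delta_j$. The jump points may be dense.

**Theorem 2 (determinant).** *Assume (H), and let $w$ have finite endpoint limits.*

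*(a) If $T$ is tame, then $\det T\le D_0$.*

*(b) Let $w$ be bounded. Then $T$ is tame with $\det T=D_0$ if and only if $Q=0$.*

*(c) Let $w$ be regulated. Then $T$ is tame if and only if $Q$ exists and is finite. In that case $\sum_j\Delta_j^2\le Q$ and*

$$\boxed{\ \det T=D_0\,\exp\Big(-\frac18\Big(Q-\sum_j\Delta_j^2\Big)\Big)\prod_j\frac1{\cosh(\Delta_j/2)}\ }$$

The next theorem gives continuation across $0$, and it also covers operators that are not tame. "Piecewise" refers to finitely many pieces. Set

$$J=\sum_j\Big(\log\cosh\frac{\Delta_j}2-\frac{\Delta_j^2}8\Big),\qquad g(s)=\frac{s\sin\pi s}{\pi}\,4^{s-1}\Gamma(2-2s).$$

**Theorem 3 (singular part).** *Assume (H), and let $w$ be piecewise $C^\gamma$ with $0<\gamma\le\frac12$. Then $\zeta-gZ$ continues to the strip*

$$\max(\sigma_*-\gamma,\,-\gamma/2)<\operatorname{Re}s<1,$$

*where its only singularity is the pole at $1/2$. If $\sigma_*<\gamma$, which is automatic for $\gamma>1/4$, then near $0$*

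$$\zeta(s)-g(s)Z(s)=\zeta_0+s(J-\log D_0)+O(s^2).$$

Thus, for $\gamma>1/4$, the function $\zeta$ continues meromorphically to a half-plane containing $0$ exactly when $Z$ does. If $gZ$ is then regular at $0$, the usual determinant equals $D_0\exp(-J-(gZ)'(0))$.

**Corollary 4.** *The following hold for all real $q\in L^1$ and all self-adjoint boundary conditions. In (iii)–(v), take $(a,b)=(0,c)$ and $p=r=e^w$.*

*(i) If $\log(pr)$ has finite $\varkappa$-variation for some $1\le\varkappa<2$, then $T$ is tame and $\det T=D_0\prod_j\operatorname{sech}(\Delta_j/2)$. This includes bounded variation.*

*(ii) If $w$ is piecewise $H^{1/2+\gamma}$ for some $\gamma>0$, then $\zeta$ is holomorphic at $0$ and the same formula holds.*

*(iii) Let $c=2\pi$ and $w(t)=\sum_{n\ge1}2^{-n/2}\cos(2^nt)\in C^{1/2}$. Then $\zeta$ is holomorphic at $0$, but $\det T=D_0\,e^{-\pi^2/(8\log2)}$.*

*(iv) Let $w=\kappa B$, where $B$ is standard Brownian motion. Almost surely, $\zeta^\circ$ is holomorphic in $\operatorname{Re}s>-1/4$ and $\det T=D_0\,e^{-\kappa^2c/8}$.*

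*(v) For each $0<\gamma\le\frac12$ there is $w\in C^\gamma$ for which $\operatorname{Re}s=\frac12-\gamma$ is a natural boundary of $\zeta$. For $\gamma=\frac12$ this example is tame.*

In particular, the classical formula holds for every Hölder exponent above $1/2$ and can fail at exponent $1/2$. The restriction $\varkappa<2$ in (i) is also sharp. No novelty is claimed for finitely many jumps between smooth pieces.

**Method and credit.** We replace the Liouville–Green expansion by an exact identity whose remainder $E(k)$ is nonnegative, and we estimate that remainder from both sides. The Mellin representation is the standard one from [1, 2]. Comparing a nonnegative spectral quantity with local products $\int e^w\int e^{-w}$ is an idea of Bessonov and Denisov [8]. Partitions into intervals of equal $\omega$ are used for canonical systems in [9]. Smith and Zworski [10] showed that heat-trace asymptotics detect the Sobolev regularity of a potential. No result of [8–10] is used below.

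## 3. The transfer matrix

All asymptotics in $k$ refer to $k\to+\infty$. The symbol $\varepsilon$ denotes a function of $k$, possibly different at each occurrence, such that

- $\varepsilon\to0$, and
- $\varepsilon=O\big((k^{-1}\log k)^\gamma\big)$ if $w$ is piecewise $C^\gamma$, $0<\gamma\le\frac12$.

If $w$ has no finite limit at an endpoint, we set the corresponding $w_0$ or $w_1$ equal to $0$.

The map $x\mapsto t$ and its inverse are absolutely continuous. We have $dx/p=e^{-w}dt$, $r\,dx=e^wdt$ and $q\,dx=\tilde q\,dt$, with $e^{\pm w},\tilde q\in L^1(0,c)$. From now on a prime means $d/dt$. With $v=y^{[1]}/k$, the equation $\tau y=-k^2y$ becomes

$$y'=ke^{-w}v,\qquad v'=(ke^w+\tilde q/k)\,y.$$

Its transfer matrix from $0$ to $c$ is

$$M^q=\begin{pmatrix}\theta&k\phi\\ \theta^{[1]}/k&\phi^{[1]}\end{pmatrix},$$

where the entries are evaluated at $x=b$ and $z=-k^2$.

For $q=0$, let $M(t,t_1)$ be the transfer matrix from $t_1$ to $t\geq t_1$, and let $M=M(c,0)$. These matrices have nonnegative entries and determinant $1$. Replacing $w(t)$ by $w(c-t)$ replaces $M$ by $\operatorname{diag}(1,-1)M^{-1}\operatorname{diag}(1,-1)$. So reflection swaps the diagonal entries of $M$.

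Put $\mathbf e(\nu)=(e^{-\nu/2},e^{\nu/2})^\top$. Let $(y,v)^\top=M(t,0)\mathbf e(w_0)$ and $\mu=\log(v/y)$. Direct differentiation gives

$$\mu'=2k\sinh(w-\mu),\qquad \mu(0)=w_0,\qquad \tfrac12(\log yv)'=k\cosh(w-\mu).$$

This yields the exact identity

$$M\mathbf e(w_0)=e^{kc+E(k)}\,\mathbf e(\mu(c)),\qquad E(k):=k\int_0^c\big(\cosh(w-\mu)-1\big)\,dt\ \ge0.\tag{1}$$

Extend $w$ and $\mu$ by $w_0$ to $t<0$. We claim that, for any constant $w_*$,

$$|w-w_*|\le\eta\ \text{ a.e. on }[t-h,t]\quad\Longrightarrow\quad|\mu(t)-w_*|\le\eta+\log\coth(kh).\tag{2}$$

Indeed, both functions $\psi=\pm(\mu-w_*)-\eta$ satisfy $\psi'\le-2k\sinh\psi$ on that interval. The function $\log\coth(k(\,\cdot\,-t+h))$ solves the corresponding equation and starts from $+\infty$. Comparison gives (2).

**Lemma 5.** *Let $X=(0,1)^\top$ or $X=\mathbf e(w_0)$. Each component of $M^qX$ equals the corresponding component of $MX$ times $1+\varepsilon$.*

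*Proof.* Write $X_0(t)=M(t,0)X=(y,v)^\top$ and $f=y/(kv)\ge0$. Then $f(0)=O(1/k)$ and

$$f'=e^{-w}-k^2e^wf^2.$$

Integration gives $f\le C$ and $k^2\int_0^c e^wf^2\le C$. Thus $f\to0$ boundedly in measure, and $\int_0^c|\tilde q|f\to0$. If $|w|\le W$, the same equation gives $f\le e^W/k$. Hence $\int_0^c|\tilde q|f=\varepsilon$.

By variation of constants, $M^qX=\sum_{n\ge0}X_n(c)$, where

$$X_{n+1}(t)=\int_0^tM(t,t_1)\binom01\frac{\tilde q(t_1)}k\,[X_n(t_1)]_1\,dt_1 .$$

Positivity gives $0\le M(t,t_1)(0,1)^\top\le X_0(t)/v(t_1)$ componentwise. By induction,

$$|X_n(t)|\le\frac1{n!}\Big(\int_0^t|\tilde q|f\Big)^nX_0(t)$$

componentwise. Summing over $n\ge1$ proves the lemma. ∎

Define $\Phi(k)=\sum_{\lambda_j\ne0}\log(1+k^2/|\lambda_j|)$. Only finitely many eigenvalues are negative, so

$$\Phi(k)=\log|F(-k^2)/F_m|-2m\log k+O(k^{-2}).\tag{3}$$

**Lemma 6.** *Under (H), the Dirichlet realization satisfies $\Phi(k)=kc+E(k)+O(\log k)$.*

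*Proof.* Here $F=\phi$. By (3) and Lemma 5 we may take $q=0$. Then $\phi,\theta$ and their quasi-derivatives are nonnegative and nondecreasing in $x$. Integrating the equation gives, at $b$,

$$\|1/p\|_1\le\phi\le\|1/p\|_1\phi^{[1]},\qquad\phi^{[1]}\le1+k^2\|r\|_1\phi,\qquad 0\le\theta^{[1]}\le k^2\|r\|_1\theta .$$

So $\log\phi^{[1]}=\log\phi+O(\log k)$. By reflection, the same holds for $\log\theta$. Both components of $M\mathbf e(w_0)$ therefore have logarithm $\log\phi+O(\log k)$. By (1), the mean of these two logarithms is $kc+E(k)$. ∎

**Lemma 7.** *If $w$ has finite endpoint limits, then, up to a factor $1+\varepsilon$ in each entry,*

$$M^q=\tfrac12e^{kc+E(k)}\,\mathbf e(w_1)\,\mathbf e(-w_0)^\top.\tag{4}$$

*Consequently, every self-adjoint realization satisfies*

$$\Phi(k)=kc+2\zeta_0\log k-\log D_0+E(k)+\varepsilon.\tag{5}$$

*Proof.* Put $G=e^{kc+E}$, $P_\nu=\operatorname{diag}(e^{-\nu/2},e^{\nu/2})$ and $N=P_{w_1}^{-1}MP_{w_0}$. Taking $h=k^{-1}\log k$ in (2) gives $\mu(c)=w_1+\varepsilon$. By (1), both row sums of $N$ are $G(1+\varepsilon)$.

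Reflection swaps the diagonal entries of $N$, and so turns its column sums into row sums. The ratio of the column sums is therefore $1+\varepsilon$, and each equals $G(1+\varepsilon)$. Since $\det N=1$,

$$N_{ij}\cdot(\text{sum of all entries})=(\text{sum of row }i)(\text{sum of column }j)+(-1)^{i+j}.$$

As $G\ge e^{kc}$, this gives $N_{ij}=\frac12G(1+\varepsilon)$. By Lemma 5, the second column and the row sums of $P_{w_1}^{-1}M^qP_{w_0}$ have the same asymptotics as those of $N$. Subtraction gives the first column. This proves (4).

Written out, (4) says that, up to factors $1+\varepsilon$,

$$(\phi,\theta,\phi^{[1]},\theta^{[1]})=\frac{G}{2k}e^{-(w_0+w_1)/2}\big(1,\ ke^{w_0},\ ke^{w_1},\ k^2e^{w_0+w_1}\big).$$

If $f_3=0$, then $f_1f_2\in\{0,1\}$, so the two middle terms cannot cancel in $F$. If $f_1=f_2=f_3=0$, then $f_0\ne0$. Hence

$$F(-k^2)=\tfrac12f_*k^{\ell-1}e^{-(w_0+w_1)/2}G\,(1+\varepsilon),$$

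and (3) gives (5). ∎

## 4. The size of $E$ for arbitrary coefficients

**Proposition 8.** *Under (H), there is a constant $C$ such that, for large $k$,*

$$C^{-1}k\,\Omega(1/k)\le E(k)\le C\big(1+k\,\Omega(1/k)\big)\log k.$$

*Proof.* The identity $\cosh(u+d)+\cosh(u-d)=2\cosh u\cosh d$ implies

$$\cosh(u+d)-1\le C\big(\cosh u-1+d^2\big)\qquad(u\in\mathbb R,\ |d|\le4).\tag{6}$$

*Lower bound.* Let $\omega(I)\le1/k$, so that $k|I|\le1$. Put $u=w-\mu$ and $E_I=k\int_I(\cosh u-1)$. It suffices to prove $k(\omega(I)-|I|)\le CE_I$ and then sum over intervals.

This is trivial if $E_I\ge1$. Otherwise, Cauchy–Schwarz and $\sinh^2u=(\cosh u-1)(\cosh u+1)$ give

$$\operatorname{osc}_I\mu\le2k\int_I|\sinh u|\le2\sqrt{E_I(E_I+2)}\le\sqrt{12E_I}<4 .$$

Let $\nu$ be any value of $\mu$ on $I$. By (6),

$$k(\omega(I)-|I|)\le k\int_I(\cosh(w-\nu)-1)\le CE_I.$$

*Upper bound, step 1: a partition.* Let $\delta=1/(3k)$ and $\Omega=\Omega(3\delta)$. Starting from $0$, cut $[0,c]$ into consecutive intervals $I_1,\dots,I_{n+1}$ with $\omega(I_j)=\delta$ for $j\le n$ and $\omega(I_{n+1})<\delta$. The process stops because $\omega$ is superadditive.

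For $j\le n$ define $\nu_j$ by $\int_{I_j}e^{\pm w}=\delta e^{\pm\nu_j}$. Define $\nu_{n+1}$ in the same way, using an interval that contains $I_{n+1}$ and has $\omega=\delta$. Then

$$|\nu_j|\le\log k+C,\qquad\int_{I_j}\cosh(w-\nu_j)\le\delta,\qquad\sum_{j\le n}(\delta-|I_j|)\le\Omega .$$

Put $d_j=\nu_{j+1}-\nu_j$. For $j<n$ we have

$$\omega(I_j\cup I_{j+1})=2\delta\cosh(d_j/2),\qquad |I_j\cup I_{j+1}|\le2\delta.$$

If this union has $\omega\le3\delta$, its value of $\omega-|\cdot|$ is at least $\delta d_j^2/4$. Otherwise it contains an interval $I$ with $\omega(I)=3\delta$, and then $\omega(I)-|I|\ge\delta$. Treating even and odd $j$ separately gives

$$\sum_{j<n}\min(d_j^2/4,\,1)\le2\Omega/\delta.$$

Call $j$ *good* if $j<n$, $|I_j|\ge\delta/2$ and $|d_j|\le2$. Call the remaining indices *bad*. The preceding bounds show that

$$\sum_{j\text{ good}}\big(k(\delta-|I_j|)+d_j^2\big)+\#\{\text{bad }j\}\le C(1+k\Omega).\tag{7}$$

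*Step 2: a moving norm.* On each good $I_j$, let $\nu(t)$ run affinely from $\nu_j$ to $\nu_{j+1}$. On each bad $I_j$, let $\nu=\nu_j$. Then $\nu$ can jump only at right endpoints of bad intervals, and each jump is $O(\log k)$.

For the solution $(y,v)$ used in (1), put $Y=e^{\nu/2}y$, $V=e^{-\nu/2}v$ and $\varrho^2=Y^2+V^2$. Inside each interval,

$$\varrho\varrho'=\tfrac12\nu'(Y^2-V^2)+2YV\,k\cosh(w-\nu).$$

Since $(Y^2-V^2)^2+(2YV)^2=\varrho^4$, Cauchy–Schwarz gives

$$(\log\varrho)'\le\sqrt{\tfrac14\nu'^2+k^2\cosh^2(w-\nu)}\le k+k\big(\cosh(w-\nu)-1\big)+\frac{\nu'^2}{8k}.$$

By (6), the integral of the last two terms over a good $I_j$ is at most $C(k(\delta-|I_j|)+d_j^2)$. Over a bad $I_j$ it is at most $k\delta=1/3$. Each jump of $\nu$ changes $\log\varrho$ by $O(\log k)$, and $\log\varrho(0)=O(\log k)$. By (7),

$$\log\varrho(c)\le kc+C(1+k\Omega)\log k.$$

Finally, $\varrho(c)^2\ge2y(c)v(c)=2e^{2kc+2E}$, which gives the upper bound. ∎

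## 5. Linearization for bounded $w$

In this section $|w|\le W$, and $C$ depends only on $W$. The equation for $\mu$ gives $|\mu|\le W$. Put

$$U=\|w-\mu\|_{L^\infty(0,c)}\le2W,\qquad\Lambda(k)=\frac{k^2}2\int_0^ce^{-2kh}S(h)\,dh .$$

**Lemma 9.** *There is a function $L(k)\ge0$ such that*

$$C^{-1}L\le E\le CL,\qquad|E-L|\le CU^2L,\qquad L=\Lambda+O(1).$$

*If $w$ has endpoint limits, then $L=\Lambda+\varepsilon$.*

*Proof.* Extend $w$ by $w_0$ to the left and by $w_1$ to the right. Let $K(t)=2ke^{-2kt}\mathbf 1_{t>0}$ and $\tilde\mu=K*w$. Then $\tilde\mu'=2k(w-\tilde\mu)$ and $\tilde\mu(0)=w_0$. With $\|\cdot\|$ the norm of $L^2(0,c)$, set

$$u=w-\mu,\qquad\tilde u=w-\tilde\mu,\qquad L=\tfrac k2\|\tilde u\|^2 .$$

Write $\sinh u=\vartheta u$, where $1\le\vartheta\le1+CU^2$. The function $d=\tilde\mu-\mu=u-\tilde u$ vanishes at $0$ and satisfies

$$d'=-2k\vartheta d-2k(\vartheta-1)\tilde u=-2kd-2k(\vartheta-1)u .$$

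Solving these two linear equations shows that $|d|$ is bounded on $(0,c)$ both by $CU^2K*(|\tilde u|\mathbf 1_{(0,c)})$ and by $CU^2K*(|u|\mathbf 1_{(0,c)})$. Since $\int K=1$, Young's inequality gives

$$\|u-\tilde u\|\le CU^2\min(\|u\|,\|\tilde u\|).$$

Together with $u^2/2\le\cosh u-1\le(1+CU^2)u^2/2$, this proves the first two assertions.

The distribution $w'$ has compact support, and $\tilde u\in L^2(\mathbb R)$ has Fourier transform $\widehat{w'}(\xi)/(2k+i\xi)$. Also,

$$\frac1{4k^2+\xi^2}=k\int_0^\infty e^{-2kh}\,\frac{|e^{i\xi h}-1|^2}{\xi^2}\,dh.$$

Plancherel's theorem therefore gives

$$\frac k2\int_{\mathbb R}\tilde u^2=\frac{k^2}2\int_0^\infty e^{-2kh}\int_{\mathbb R}|w(t+h)-w(t)|^2\,dt\,dh .$$

Evaluating the contributions from outside $(0,c)$, we obtain

$$L+\frac{(w_1-\tilde\mu(c))^2}8=\Lambda+\frac18\int_0^cK(h)\big(|w(h)-w_0|^2+|w(c-h)-w_1|^2\big)dh+\frac{e^{-2kc}}8(w_1-w_0)^2 .$$

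Here $w_1-\tilde\mu(c)=\int_0^\infty K(h)(w_1-w(c-h))\,dh$. All terms other than $L$ and $\Lambda$ are bounded. They are of type $\varepsilon$ when the endpoint limits exist. ∎

Jumps cannot be linearized, so we separate them exactly. Let $J_\eta$ be the finite part of the sum $J$ that runs over $|\Delta_j|>\eta$.

**Lemma 10.** *If $w$ is regulated, then for each fixed $\eta>0$,*

$$|E-\Lambda-J_\eta|\le C\eta^2\Lambda+o(1),\qquad\Lambda\ge\frac18\sum_{|\Delta_j|>\eta}\Delta_j^2-o(1).\tag{8}$$

*If $w$ is piecewise $C^\gamma$ and $\rho_k=(k^{-1}\log k)^\gamma$, then*

$$E-\Lambda-J=O(\rho_k^2\Lambda+\rho_k).\tag{9}$$

*Proof.* Cut $[0,c]$ at finitely many points $t_j$. Let $E_i,\Lambda_i,S_i,U_i$ be the quantities attached to the restriction of $w$ to the $i$-th piece, using its own endpoint limits.

The matrix $M$ is the product of the transfer matrices of the pieces. Apply (4) to $M$ and to each factor. All entries are positive, so relative errors remain of type $\varepsilon$ under multiplication. Since

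$$\tfrac12\,\mathbf e(-w(t_j+))^\top\mathbf e(w(t_j-))=\cosh(\Delta_j/2),$$

we get

$$E=\sum_iE_i+\sum_{\text{cuts}}\log\cosh(\Delta_j/2)+\varepsilon.\tag{10}$$

Separating the increments that cross a cut gives

$$S(h)=\sum_iS_i(h)+h\sum_{\text{cuts}}\Delta_j^2+o(h),\tag{11}$$

with error $O(h^{1+\gamma})$ in the piecewise Hölder case. Thus

$$\Lambda=\sum_i\Lambda_i+\frac18\sum_{\text{cuts}}\Delta_j^2+\varepsilon,\qquad 0\le\sum_i\Lambda_i\le\Lambda.\tag{12}$$

For regulated $w$, take the right-continuous representative and cut at the finitely many jumps with $|\Delta_j|>\eta$. Extend each piece by its endpoint limits. Every point then has a neighborhood on which the extended piece oscillates by at most $2\eta$. By compactness, this holds on all intervals of some fixed length $h>0$. So (2) gives $U_i\le3\eta$ for large $k$. Lemma 9 now gives $|E_i-\Lambda_i|\le C\eta^2\Lambda_i+o(1)$, and (8) follows from (10) and (12).

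In the piecewise Hölder case, cut into the Hölder pieces. Then (2) with $h=k^{-1}\log k$ gives $U_i=O(\rho_k)$, and the same argument proves (9). ∎

## 6. Proofs of the theorems

Put

$$\chi(s)=\frac{2s\sin\pi s}\pi,\qquad\mathcal Mf(s)=\int_1^\infty k^{-2s-1}f(k)\,dk.$$

For $\lambda>0$ and $0<\operatorname{Re}s<1$ one has $\chi(s)\int_0^\infty k^{-2s-1}\log(1+k^2/\lambda)\,dk=\lambda^{-s}$. By Fubini's theorem, for $\frac12<\operatorname{Re}s<1$,

$$\zeta(s)=\chi(s)\int_0^\infty k^{-2s-1}\Phi(k)\,dk.\tag{13}$$

Similarly, $\int_0^\infty k^{1-2s}e^{-2kh}dk=\Gamma(2-2s)(2h)^{2s-2}$ gives, for bounded $w$,

$$g(s)Z(s)=\chi(s)\int_0^\infty k^{-2s-1}\Lambda(k)\,dk.\tag{14}$$

This holds in the same strip. It also holds for all real $s\in(0,1)$, with both sides possibly infinite. Both $\Phi$ and $\Lambda$ are $O(k^2)$ at $0$, so the integrals over $(0,1)$ are holomorphic in $\operatorname{Re}s<1$.

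We use Landau's theorem [11, Ch. II, §5]: *if $f\ge0$ and $\mathcal Mf$ has a finite abscissa of convergence $\sigma$, then $s=\sigma$ is a singular point of $\mathcal Mf$.*

### Proof of Theorem 1

Any two realizations extend the same symmetric operator, which has deficiency indices $(2,2)$. Their counting functions $n(\lambda)=\#\{j:0<|\lambda_j|\le\lambda\}$ therefore differ by a bounded function that vanishes near $0$. Since $\zeta(s)=s\int_0^\infty n(\lambda)\lambda^{-s-1}d\lambda$, their ζ-functions differ by a function holomorphic in $\operatorname{Re}s>0$. So we may assume Dirichlet conditions.

By Lemma 6, (13) and $\chi(1/2)=1/\pi$, the function $\zeta^\circ-\chi\,\mathcal ME$ extends holomorphically to $0<\operatorname{Re}s<1$. In this strip $\chi$ has no zeros.

Proposition 8 and the substitution $\delta=1/k$ show that $\mathcal ME(s)$ converges for $\operatorname{Re}s>\sigma_*$ and diverges for $0<s<\sigma_*$. This gives the continuation. Since $E\ge0$, Landau's theorem gives the singularity when $\sigma_*>0$.

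If $w$ is bounded, Lemma 9 and (14) show that, for $0<\sigma<1$, $\mathcal ME(\sigma)$ is finite exactly when $Z(\sigma)$ is finite. This proves the last assertion. ∎

### Proof of Theorem 2

By Theorem 1, tameness implies $\sigma_*=0$. For bounded $w$, finiteness of $Q$ also implies $\sigma_*=0$. We may therefore assume $\sigma_*=0$ throughout.

Inserting (5) into (13) gives

$$\zeta(s)=\chi(s)\Big[\int_0^1k^{-2s-1}\Phi\,dk+\frac c{2s-1}+\frac{\zeta_0}{2s^2}-\frac{\log D_0}{2s}+\mathcal M(E+\varepsilon)(s)\Big].\tag{15}$$

For $s>0$ let $\langle f\rangle_s=2s\,\mathcal Mf(s)$. This is an average of $f$ over $[1,\infty)$. It tends to $0$ as $s\downarrow0$ whenever $f$ is bounded and vanishes at infinity. Since $\chi(s)=2s^2(1+O(s^2))$, equation (15) gives

$$\frac{\zeta(s)-\zeta_0}s=-\log D_0+(1+O(s^2))\langle E\rangle_s+o(1).$$

Thus $T$ is tame exactly when $A=\lim_{s\downarrow0}\langle E\rangle_s$ exists and is finite, and then

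$$\det T=D_0e^{-A}.$$

Since $E\ge0$, this proves (a).

For bounded $w$, equation (14) gives

$$\langle\Lambda\rangle_s=\tfrac18(1+O(s))\,2sZ(s)+O(s).\tag{16}$$

By Lemma 9, $\langle E\rangle_s\to0$ if and only if $\langle\Lambda\rangle_s\to0$. This proves (b).

For (c), average the first inequality in (8):

$$\big|\langle E\rangle_s-\langle\Lambda\rangle_s-J_\eta\big|\le C\eta^2\langle\Lambda\rangle_s+o(1)\qquad(s\downarrow0).$$

Choosing $\eta$ with $C\eta^2\le1/2$ shows that either both averages stay bounded as $s\downarrow0$, or neither does. If neither does, then $T$ is not tame and there is no finite limit $Q$.

If both stay bounded, the second inequality in (8) gives

$$\sum_j\Delta_j^2\le8\liminf_{s\downarrow0}\langle\Lambda\rangle_s<\infty.$$

Hence $J$ converges absolutely and $J_\eta\to J$. Letting first $s\downarrow0$ and then $\eta\downarrow0$, we find $\langle E\rangle_s-\langle\Lambda\rangle_s\to J$. By (16), $A$ exists if and only if $Q$ exists, and then $A=Q/8+J$. This is the stated formula. ∎

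### Proof of Theorem 3

Let

$$\Psi(k)=\Phi(k)-kc-2\zeta_0\log k+\log D_0-J-\Lambda(k).$$

By (5) and (9), $\Psi=O(\rho_k^2\Lambda+\rho_k)$. Since $\mathcal M\Lambda$ converges for $\operatorname{Re}s>\sigma_*$, the function $\mathcal M\Psi$ is holomorphic for $\operatorname{Re}s>\max(\sigma_*-\gamma,-\gamma/2)$. Subtracting (14) from (13) gives

$$\zeta(s)-g(s)Z(s)=\chi(s)\Big[\int_0^1k^{-2s-1}(\Phi-\Lambda)\,dk+\frac c{2s-1}+\frac{\zeta_0}{2s^2}+\frac{J-\log D_0}{2s}+\mathcal M\Psi(s)\Big].$$

Because $\chi(s)=2s^2+O(s^4)$, this gives both the continuation and the expansion at $0$.

Finally, (11) gives $S(h)=O(h^{2\gamma})$, so $\sigma_*\le\frac12-\gamma$. This is less than $\gamma$ when $\gamma>1/4$. ∎

## 7. Proof of Corollary 4

**(i)** Finite $\varkappa$-variation is preserved by the change of variable $x\mapsto t$, and it implies that $w$ is regulated. Let $V$ be the supremum of $\sum_i|w(t_{i+1})-w(t_i)|^\varkappa$ over all partitions. Averaging over grids of step $h$ gives

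$$\int_0^{c-h}|w(t+h)-w(t)|^\varkappa dt\le hV.$$

Cut at the jumps with $|\Delta_j|>\eta$. For small $h$, the increments within a piece are at most $2\eta$, so $\sum_iS_i(h)\le(2\eta)^{2-\varkappa}Vh$. Use (11), and let first $h\downarrow0$ and then $\eta\downarrow0$. This gives $S(h)/h\to\sum_j\Delta_j^2<\infty$. Hence $Q=\sum_j\Delta_j^2$, and Theorem 2(c) applies.

**(ii)** We may assume $\gamma<1/2$. By Sobolev embedding, $w$ is piecewise $C^\gamma$. The integrals $\int h^{2s-2}S_i(h)\,dh$ converge for $\operatorname{Re}s>-\gamma$. By (11), the function $Z(s)-\sum_j\Delta_j^2/(2s)$ extends holomorphically to $\operatorname{Re}s>-\gamma/2$. Thus $\sigma_*=0$ and $Q=\sum_j\Delta_j^2$. Since $g$ has a double zero at $0$, Theorems 2 and 3 give the claim.

**(iv)** Let $X(h)=S(h)-\kappa^2h(c-h)$, which has mean zero. A squared increment of $w$ of step $h$ has variance $2\kappa^4h^2$, and increments over disjoint intervals are independent. Hence $\mathbb EX(h)^2\le4c\kappa^4h^3$, and

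$$\mathbb E\int_0^ch^{2\sigma-2}|X(h)|\,dh<\infty\qquad(\sigma>-1/4).$$

Almost surely, therefore, $\sigma_*=0$ and

$$Z(s)-\frac{\kappa^2c^{2s+1}}{2s(2s+1)}$$

extends holomorphically to $\operatorname{Re}s>-1/4$. In particular $Q=\kappa^2c$. Brownian paths are almost surely $C^\gamma$ for every $\gamma<1/2$, so Theorems 2 and 3 give the claim.

**(iii) and (v)** Let $c=2\pi$ and $0<\gamma\le1/2$. Take

$$w(t)=\sum_{n\ge1}\xi_n^{-\gamma}\cos(\xi_nt),$$

where the $\xi_n$ are positive integers with $\xi_{n+1}\ge2\xi_n$. Splitting the sum at $\xi_n\approx1/h$ shows that $w\in C^\gamma(\mathbb R)$. By Parseval's identity,

$$S(h)=2\pi\sum_n\xi_n^{-2\gamma}(1-\cos\xi_nh)+O(h^{1+2\gamma}).$$

For $|\operatorname{Re}s|<1/2$,

$$\int_0^\infty h^{2s-2}(1-\cos h)\,dh=-\Gamma(2s-1)\sin\pi s,$$

and this equals $\pi/2$ at $s=0$. Put $\mathcal D(s)=\sum_n\xi_n^{1-2\gamma-2s}$. Up to a function holomorphic in $-\gamma<\operatorname{Re}s<1/2$, we obtain

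$$Z(s)=-2\pi\,\Gamma(2s-1)\sin(\pi s)\,\mathcal D(s).\tag{17}$$

By Theorem 3 and the reflection formula for $\Gamma$, the function

$$\zeta(s)-\pi s\,4^{s-1}\tan(\pi s)\,\mathcal D(s)\tag{18}$$

extends holomorphically to $\max(\frac12-2\gamma,-\frac\gamma2)<\operatorname{Re}s<\frac12$. This strip contains the line $\operatorname{Re}s=\frac12-\gamma$.

For (iii), take $\gamma=1/2$ and $\xi_n=2^n$. Then $\mathcal D(s)=(4^s-1)^{-1}$. By (18), $\zeta$ is holomorphic at $0$. By (17), $Q=\pi^2/\log2$, and Theorem 2(c) gives the determinant.

For (v), take $\xi_n=2^{2^n}$. Then $\mathcal D(s)=\sum_nz^{2^n}$ with $z=2^{1-2\gamma-2s}$. This series is unbounded along the radius to every dyadic root of unity, so $|z|=1$ is its natural boundary. By (18), the line $\operatorname{Re}s=\frac12-\gamma$ is a natural boundary of $\zeta$. If $\gamma=1/2$, then $\mathcal D(s)=O(\log(1/s))$ as $s\downarrow0$. So $Q=0$ by (17), and $T$ is tame. ∎
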